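\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\title{Noncommutative circle bundles \\ and the volume of twisted Dirac operators}
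\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
D\k{a}browski and Sitarz attached a Dirac operator to each selfadjoint strong connection on a three-dimensional noncommutative $U(1)$ bundle, and left its spectral properties open. We prove Weyl's law for this operator, with an explicit constant, on every regular bundle with oriented base and fibres. In contrast with the classical case, the volume depends on the connection. It is minimal exactly for abelian connections, and a connection of size $m\to\infty$ increases it by a factor of at most $(1+o(1))\,m^2/(4e\log m)$. Both bounds are optimal on the noncommutative three-torus, and the lower one can fail over an unoriented base. Weyl's law and the lower bound extend to tori and $\theta$-deformed bundles of any dimension.
\end{abstract}

\section{Introduction}

A metric on the base of a circle bundle, a length of the fibres and a connection determine a metric on the total space. Its Dirac operator was described by Ammann and B\"ar \cite{AB}, and D\k{a}browski and Sitarz carried the construction over to real spectral triples of dimension three. Their main result \cite[Props.~5.7, 5.8]{DS} says that a selfadjoint strong connection $\omega$ yields a new spectral triple, with a Dirac operator $\CD_\omega$, provided a certain bounded remainder commutes with the algebra. They left open the spectral properties of $\CD_\omega$, the dimension of the base, and the spectral meaning of the length of the fibres.

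The construction has since been extended to other dimensions \cite{DSZ} and to torus bundles \cite{ZD}. Related lifting theorems cover generalized crossed products \cite{GG,Ka}, compact structure groups \cite{CM,SW} and Fell bundles \cite{Wa}. These works give spectral triples, Kasparov products, metric properties or summability criteria. To our knowledge none of them determines the eigenvalue asymptotics. On noncommutative tori Weyl's law can be obtained from the pseudodifferential calculus \cite{LP}, but a general spectral triple comes with no symbols on a cotangent space.

Here we obtain the asymptotics from regularity and orientation. For a bundle with Dirac operator $D$ and any connection $\omega$ we prove
$$
\frac{\Vol(\CD_\omega)}{\Vol(D)}=\frac1{2\pi}\int_\C\tau\big((1+|z+w|^2)^{-3/2}\big)\,d^2z,
$$
where $\tau$ is the normalized noncommutative integral and $w$ is an operator built from $\omega$. We then find the sharp lower bound for this ratio, its cases of equality, and an asymptotically sharp upper bound (Theorem \ref{main}). The base and the length of the fibres are treated in Section \ref{slength}.

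\section{Volume of classical $U(1)$ bundles}

For a selfadjoint operator $D$ of dimension $p$ we put
$$
\Vol(D)=\lim_{t\to0}\,(4\pi t)^{p/2}\Tr e^{-tD^2}.
$$
By Karamata's theorem, the existence of a positive limit is equivalent to Weyl's law. For $p=3$ this law says that $|D|$ has $(1+o(1))\Vol(D)\lambda^3/(6\pi^2)$ eigenvalues below $\lambda$. On a closed spin manifold $\Vol(D)$ is the Riemannian volume times the rank of the spinor bundle.

On a principal $U(1)$ bundle over a surface with metric $g$, a connection $\omega$ defines the metric $g+\ell^2\omega^2$. A change of $\omega$ only shears the tangent spaces along the fibres. So the volume is $2\pi\ell$ times the area of the base, whatever the connection. We shall see that in the noncommutative case this equality becomes an inequality.

\section{Spectral triples over noncommutative $U(1)$ bundles}

\subsection{Projectable spectral triples and connections}

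Let $(\CA,\CH,D,J)$ be a unital real spectral triple satisfying the order one condition, with $JD=\epsilon'DJ$. In dimension three $\epsilon'=1$. Suppose that $U(1)$ acts unitarily on $\CH$, commuting with $D$, and that its generator $\delta$ satisfies $J\delta=-\delta J$ and $[\delta,a]=\delta(a)\in\CA$ for $a\in\CA$. We write $\CH_k$ and $\CA^{(k)}$, $k\in\Z$, for the eigenspaces of $\delta$, and $\CB=\CA^{(0)}$.

\begin{dfn}
We call these data a \emph{bundle} with fibres of length $2\pi\ell$ if we are given a selfadjoint unitary $\Gamma$ such that:
\begin{itemize}
\item $\Gamma$ commutes with $\CA$ and $\delta$, and $J\Gamma=-\epsilon'\Gamma J$;
\item $\Dom D$ is invariant under $\Gamma$ and contained in $\Dom\delta$;
\item with $D_h=\frac12(D-\Gamma D\Gamma)$, the operator $Z=D-D_h-\Gamma\delta/\ell$ is bounded.
\end{itemize}
The Dirac operator $D_0$ of the base is the restriction of $D_h$ to $\CH_0$.
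\end{dfn}

These are the projectable triples with fibres of constant length of \cite{DS,DSZ}, except that we impose no commutation relations on $Z$. Put
$$
\CD=D-Z=D_h+\Gamma\delta/\ell,\qquad dx=[\CD,x],\qquad \CA^\circ=J\CA J^{-1}.
$$
Then $J\CD=\epsilon'\CD J$. Let $\CC$ be the $*$-algebra generated by $\CA$, $d\CA$ and $\Gamma$. It commutes with $\CA^\circ$, because $\CA$, $[D,\CA]$ and $\Gamma$ do.

By a \emph{connection} we mean a selfadjoint invariant one-form $\omega=\sum p_i[D,q_i]$ with $\sum p_i\delta(q_i)=1$. This includes the selfadjoint strong connections of \cite{DS}. Its horizontal part and its \emph{size} are
$$
\alpha=\tfrac12(\omega-\Gamma\omega\Gamma)=\sum p_i[D_h,q_i]\in\CC,\qquad m=\ell\|\alpha\|.
$$
We define
\begin{equation}\label{Dom}
D_\omega=D_h+\epsilon'J\alpha J^{-1}\delta,\qquad \CD_\omega=D_\omega+\Gamma\delta/\ell .
\end{equation}
If $Z$ commutes with $\CA$, then $\omega=\Gamma/\ell+\alpha$ and $D_\omega=D-Z+\epsilon'J\omega J^{-1}\delta$. In that case \eqref{Dom} gives the operators of \cite{DS}.

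The qualitative part of their result needs no condition on $Z$. Compare \cite{CM}, where general remainders are also allowed.

\begin{pro}\label{lift}
For every connection, $\CD_\omega$ is selfadjoint on $\Dom D$, and $(\CA,\CH,\CD_\omega)$ is a spectral triple with horizontal part $D_\omega$ and vertical part $\Gamma\delta/\ell$. Moreover
\begin{equation}\label{comp}
(1+m)^{-1}\|\CD\psi\|\le\|\CD_\omega\psi\|\le(1+m)\|\CD\psi\|,\qquad\psi\in\Dom D .
\end{equation}
\end{pro}

\begin{proof}
On $\CH_k$ the operator $\CD_\omega$ is a bounded symmetric perturbation of $\CD$, so it is selfadjoint there. Let $\psi\in\CH_k\cap\Dom D$. As $D_\omega$ anticommutes with $\Gamma$, we have $\|\CD_\omega\psi\|^2=\|D_\omega\psi\|^2+k^2\ell^{-2}\|\psi\|^2$, and likewise for $\CD$. Hence
$$
\|(\CD_\omega-\CD)\psi\|\le|k|\,\|\alpha\|\,\|\psi\|\le m\min\big(\|\CD\psi\|,\|\CD_\omega\psi\|\big).
$$
This gives \eqref{comp} on each $\CH_k$. The direct sum over $k$ is therefore selfadjoint on $\Dom D$ with an equivalent graph norm, and so has compact resolvent. Finally, $[\CD_\omega,a]=da+\epsilon'J\alpha J^{-1}\delta(a)$ is bounded.
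\end{proof}

Note that $\epsilon'J^{-1}\CD_\omega J=\CD-\alpha\delta$. We shall compute heat traces with this operator, which also satisfies \eqref{comp}.

\subsection{Regular and oriented bundles}

Let $F=\sgn D$, and let $\Psi$ be the algebra generated by $\CC$ and $F$.

\begin{dfn}
A bundle is \emph{regular of dimension} $p\in\{1,2,\dots\}$ if:
\begin{itemize}
\item[(R)] each $T\in\CC$ preserves $\Dom D$, and $[|D|,T]$ is bounded;
\item[(W)] $\lim_{t\to0}t^{p/2}\Tr(Te^{-tD^2})$ exists for all $T\in\Psi$ and is positive for $T=1$.
\end{itemize}
\end{dfn}

Condition (R) is the first step of Connes' regularity axiom \cite{Co2}, and (W) is a local Weyl law in the sense of \cite{HM}. Both concern only the background operator $D$. We put
$$
\tau(T)=\lim_{t\to0}\frac{\Tr(Te^{-tD^2})}{\Tr e^{-tD^2}},\qquad\|T\|_2=\tau(T^*T)^{1/2}.
$$
We shall see that $\tau$ is a trace. Let $M$ be the von Neumann algebra generated by $\Psi$ in the GNS representation of $\tau$.

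\begin{dfn}
A selfadjoint operator $\eta$ is a \emph{translation form} if $J\eta J^{-1}=-\epsilon'\eta$ and $\eta$ comes from a Hochschild one-cycle:
\begin{equation}\label{c1}
\eta=\sum x_i\,dy_i,\qquad x_i,y_i\in\CA,\qquad\sum[x_i,y_i]=0 .
\end{equation}
The \emph{fibres are oriented} if $\Gamma$ is a translation form. The \emph{base is oriented} if there is a Hochschild two-cycle $\sum x_0\otimes x_1\otimes x_2$ over $\CB$ with
\begin{equation}\label{c2}
\Gamma=\sum x_0\,dx_1\,dx_2 .
\end{equation}
\end{dfn}

On $\CH_0$, equation \eqref{c2} is Connes' orientability of the base by a cycle with coefficients in $\CB$. It extends from $\CH_0$ to $\CH$ whenever $\CA^\circ\CH_0$ is dense, as is assumed in \cite{DS}, since both sides commute with $\CA^\circ$. Conjugating by $J$, we see that \eqref{c1} and \eqref{c2} also hold with cycles over $\CA^\circ$. In particular, translation forms commute with $\CA$.

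\begin{dfn}
A connection is \emph{abelian} if $\|[F,\alpha^2]\|_2=0$.
\end{dfn}

This is the operator form of the identity $\omega\wedge\omega=0$. On a manifold it always holds, because $\alpha^2$ is a function.

\section{Symbols}

In this section the bundle is regular of dimension $p$. We construct a von Neumann algebra of semiclassical symbols. Then we show that Hochschild cycles supply the translations and rotations of a cotangent space.

\subsection{The algebra of symbols}

Fix a sequence of positive numbers $\hbar\to0$ and a free ultrafilter $\mathcal U$ on its index set. Let $\mathfrak B$ be the algebra of bounded sequences $T=(T_\hbar)$ of operators on $\CH$. On the ideal $\mathfrak I$ of sequences with trace norm $O(\hbar^{-p})$ put
$$
\tr T=\lim_{\mathcal U}\ \Tr T_\hbar\big/\Tr e^{-\hbar^2D^2}.
$$
Modulo null vectors, $\mathfrak I$ is a Hilbert algebra for the scalar product $\tr(S^*T)$. Indeed, products are dense: the projection $1_{(\varepsilon,\infty)}(|T|)$ lies in $\mathfrak I$, and $T-T1_{(\varepsilon,\infty)}(|T|)$ has squared norm $O(\varepsilon)$.

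By the theory of Hilbert algebras \cite[Part~I, Chs.~5, 6]{Di}, the commutant $\widehat N$ of the right multiplications has a faithful normal semifinite trace, again denoted $\tr$. Left multiplication is a $*$-homomorphism $\Lambda:\mathfrak B\to\widehat N$, and
\begin{equation}\label{trace}
\tr\Lambda(ST)=\tr(ST),\qquad S,T\in\mathfrak I .
\end{equation}

The representation $f\mapsto\Lambda(f(\hbar D))$ of $C_0(\R)$ has the form $f\mapsto f(X)$, where $X$ is selfadjoint on the range of a projection $q\in\widehat N$. As $Z$ is bounded, $\CD$ gives the same $X$. By (R) and the resolvent identity, $P_\hbar=(1+\hbar^2\CD^2)^{-1}$ satisfies
\begin{equation}\label{Ph}
\|[P_\hbar,T]\|=O(\hbar),\qquad T\in\CC\cup J\CC J^{-1}.
\end{equation}
So the images of these constant sequences, and that of $F$, commute with $q$ and $X^2$. The images of $\CA$ and $\CA^\circ$ commute with $X$ itself.

We call $q\Lambda(T)q$ the \emph{symbol} of $T$, and use the same letter for a fixed operator and its symbol. Let $N\subset q\widehat Nq$ be the von Neumann algebra generated by $X$ and $\CC$. Then $X^2$ is affiliated with the centre of $N$; we call such operators \emph{central}. Algebraic computations with $X$ are made on the central summands $1_{[0,c]}(X^2)N$, where $X$ is bounded and the trace is finite.

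By (W) and \eqref{trace}, $\tr(Te^{-cX^2})=c^{-p/2}\tau(T)$ for $T\in\Psi$ and $c>0$. Hence $X$ has no kernel, and the symbol of $F$ is $\sgn X$. Also, $\tau$ extends to the faithful normal tracial state $\tr(\,\cdot\;e^{-X^2})$ on $N$, which identifies $M$ with a subalgebra of $N$. By normality and uniqueness of the Laplace transform,
\begin{equation}\label{hom}
\tr\big(Tf(|X|)\big)=c_p\,\tau(T)\int_0^\infty f(s)s^{p-1}ds,\qquad T\in M,
\end{equation}
where $c_p>0$ depends only on $p$.

Put $\kappa=\frac12\{X,\Gamma\}$, where braces denote the anticommutator.

\begin{lemma}\label{limit}
Let $Y_\hbar=\hbar\CD+\eta$ and $Y=X+\eta$ with $\eta=\eta^*\in\CC$, or let $Y_\hbar=\hbar(\CD-\alpha\delta)$ and $Y=X-\ell\alpha\kappa$. Then $\Lambda(f(Y_\hbar))=f(Y)$ for $f\in C_0(\R)$. The symbol of $f(\hbar\delta/\ell)$ is $f(\kappa)$. Moreover
\begin{equation}\label{ratio}
\lim_{\mathcal U}\frac{\Tr e^{-\hbar^2\CD_\omega^2}}{\Tr e^{-\hbar^2D^2}}=\tr e^{-(X-\ell\alpha\kappa)^2}.
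\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in C_c(\R)$ be real and even. We have $\delta/\ell=\frac12\{\CD,\Gamma\}$, and $\Gamma$ commutes with $\chi(\hbar\CD)$. So $Y_\hbar\chi(\hbar\CD)$ is a bounded sequence with image $Y\chi(X)$. It follows that $Y$ is selfadjoint and that $\Lambda((Y_\hbar\pm i)^{-1})q=(Y\pm i)^{-1}$. The same argument applies to $\hbar\delta/\ell$ and $\kappa$.

The sequence $(\hbar\CD+i)(Y_\hbar\pm i)^{-1}$ is bounded, in the second case by \eqref{comp}. Therefore $\Lambda((Y_\hbar\pm i)^{-1})$ is supported on $q$, which proves the first claim. By \eqref{comp} and the min-max principle $e^{-Y_\hbar^2/2}\in\mathfrak I$, so \eqref{trace} gives \eqref{ratio}.
\end{proof}

\subsection{Translations and rotations}

A \emph{word} is an expression $W(Y)=T_0R_1T_1\cdots R_kT_k$ with letters $T_j\in\CC$ and $R_j=(Y\pm i)^{-1}$, where $k\ge2p+2$. Its derivative in a direction $V$ is
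$$
\partial_VW=-\sum_{j}T_0R_1\cdots T_{j-1}R_jVR_jT_j\cdots R_kT_k .
$$
Take $Y=\hbar\CD+\eta$ with $\eta=\eta^*\in\CC$, and $V$ bounded. By H\"older's inequality, $W$ and the terms of $\partial_VW$ are products of two elements of $\mathfrak I$, so \eqref{trace} applies to them. Since $\CA^\circ$ commutes with $\CC$,
\begin{equation}\label{der}
[W(\hbar\CD+\eta),y]=\hbar\,\partial_{dy}W(\hbar\CD+\eta),\qquad y\in\CA^\circ .
\end{equation}

\begin{lemma}\label{transl}
For each translation form $\eta$ there is a trace preserving automorphism of $N$ which fixes $\CC$ and sends $X$ to $X+\eta$. Consequently $\eta^2$ and $\{X,\eta\}$ are central.
\end{lemma}

\begin{proof}
Write $\eta=\sum x_i\,dy_i$ with a cycle over $\CA^\circ$. For $W=W(\hbar\CD+s\eta)$,
$$
0=\sum\Tr([y_i,x_i]W)=\sum\Tr(x_i[W,y_i])=\hbar\sum\Tr(x_i\,\partial_{dy_i}W).
$$
Divide by $\hbar$ and pass to symbols. There $x_i$ commutes with all the letters, so $\tr\partial_\eta W(X+s\eta)=0$. This is the derivative of $\tr W(X+s\eta)$ in $s$. Hence $\tr W(X+\eta)=\tr W(X)$ for all words.

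The words in $X$ span a weakly dense $*$-subalgebra of $N$ contained in $L^1(N)$, which is therefore dense in $L^2(N)$. The same holds for the words in $X+\eta$. Thus $W(X)\mapsto W(X+\eta)$ is a well defined isomorphism of Hilbert algebras, and it extends to the required automorphism. As $X^2$ is central, so are $(X\pm\eta)^2$, which gives the last claim.
\end{proof}

In the next lemma commutator terms are removed as Hochschild coboundaries, as in Connes' character formula \cite[IV.2]{Co1}.

\begin{lemma}\label{rot}
If the base is oriented, then for each $\phi\in\R$ there is a trace preserving automorphism of $N$ which fixes $\CC$ and sends $X$ to $X_\phi=e^{i\phi\Gamma/2}Xe^{-i\phi\Gamma/2}$.
\end{lemma}

\begin{proof}
Write $\Gamma=\sum x_0\,dx_1dx_2$ with a cycle over $\CA^\circ$. For an operator $Q$ and an operator valued derivation $\nabla$ on $\CA^\circ$ we have
\begin{equation}\label{cob}
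\sum\Tr\big(x_0[Q,x_1]\nabla(x_2)\big)=0=\sum\Tr\big(x_0\nabla(x_1)[Q,x_2]\big),
\end{equation}
provided the products are trace class. Indeed, up to sign these cochains are the coboundaries of $\Tr(x_0Q\nabla(x_1))$ and $\Tr(x_0\nabla(x_1)Q)$. The same holds for $\tr$.

Put $P=(1+X^2)^{-1}$. For $y\in\CA^\circ$ the symbol of $\hbar^{-1}[P_\hbar,y]$ is
$$
\vartheta(y)=-P^2\{X,dy\}.
$$
Apply \eqref{cob} with $Q=P_\hbar$ and $\nabla=[W(\hbar\CD),\,\cdot\,]$, divide by $\hbar^2$, and pass to symbols. By \eqref{der},
\begin{equation}\label{two}
\sum\tr\big(x_0\,\vartheta(x_1)\,\partial_{dx_2}W\big)=0=\sum\tr\big(x_0\,(\partial_{dx_1}W)\,\vartheta(x_2)\big).
\end{equation}

We claim that in \eqref{two} the factor $\vartheta$ may be moved next to $dx_2$, respectively $dx_1$. Let $U$ be a product of letters in $\hbar\CD$. By \eqref{Ph}, $\hbar^{-1}[P_\hbar,U]$ is bounded; call its symbol $Q_U$. In the Jacobi identity
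$$
[[P_\hbar,y],U]=[[P_\hbar,U],y]+[P_\hbar,[y,U]]
$$
the last term is $O(\hbar^2)$, by \eqref{der} and \eqref{Ph}. So the symbols satisfy $[\vartheta(y),U]=[Q_U,y]$. Now write $\partial_VW=\sum_jU_jVU_j'$. Moving $\vartheta(x_1)$ past $U_j$ produces the error
$$
\sum\tr\big(x_0[Q_{U_j},x_1]\,dx_2\,U_j'\big).
$$
It vanishes by \eqref{cob}, because $x\mapsto dx\,U'_j$ is a derivation on the level of symbols. The products are integrable, as each term of $Q_{U_j}$ has the same resolvent factors as $U_j$. In the same way $\vartheta(x_2)$ may be moved past $U_j'$, using the derivation $x\mapsto U_j\,dx$.

Thus $\tr\partial_VW=0$ both for $V=\sum x_0\vartheta(x_1)dx_2$ and for $V=\sum x_0\,dx_1\vartheta(x_2)$. The difference of these two operators is
$$
-P^2\sum x_0\big(X\,dx_1dx_2-dx_1dx_2\,X\big)=P^2[\Gamma,X].
$$
Hence $\tr(P^2\partial_{[\Gamma,X]}W)=0$ for every word. Since $e^{i\phi\Gamma/2}\in\CC$, each $W(X_\phi)$ is again a word in $X$. Therefore $\tr(P^2W(X_\phi))$ has zero derivative in $\phi$. As $X_\phi^2=X^2$, we conclude as in Lemma \ref{transl}, using the words $P^2W$.
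\end{proof}

\section{Connections and volume}

Until Section \ref{shigh} the bundle is regular of dimension $3$, with oriented base and fibres.

\subsection{Weyl's law}

For an element $w$ of a von Neumann algebra with a faithful normal tracial state $\tau$ put
\begin{equation}\label{v}
v(w)=\frac1{2\pi}\int_\C\tau\big((1+|z+w|^2)^{-3/2}\big)\,d^2z ,
\end{equation}
where $|x|^2=x^*x$ and $d^2z$ is Lebesgue measure. Let $\gamma\in M$ be the sign of $F-\Gamma F\Gamma$.

\begin{pro}\label{weyl}
For every connection $\Vol(\CD_\omega)$ exists and equals $v(w)\Vol(D)$, where $w=\ell\gamma\alpha\in M$. We have $\|w\|\le m$, and $w$ is normal if and only if $\omega$ is abelian.
\end{pro}

\begin{proof}
By Lemma \ref{transl}, $\kappa$ is central. The operator $X_h=X-\Gamma\kappa$ anticommutes with $\Gamma$, and $X^2=X_h^2+\kappa^2$. So $r=|X_h|$ is central too, and $X_h=r\gamma$.

Let $K\subset M$ be the von Neumann algebra generated by $\gamma$ and $\CC$. For positive $T\in K$ consider the locally finite measure $f\mapsto\tr(Tf(r,\kappa))$ on $[0,\infty)\times\R$. The automorphism $X\mapsto X+s\Gamma$ fixes $X_h$, hence $K$ and $r$, and sends $\kappa$ to $\kappa+s$. So the measure is invariant under translations of $\kappa$. Since $r/|X|$ and $\kappa/|X|$ lie in $M$, it is homogeneous of degree $3$ by \eqref{hom}. It is therefore a multiple of $r\,dr\,d\kappa$. Testing on $e^{-r^2-\kappa^2}$, we find
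\begin{equation}\label{law}
\tr\big(Tf(r,\kappa)\big)=\frac{2}{\sqrt\pi}\,\tau(T)\int_\R\int_0^\infty f(r,\kappa)\,r\,dr\,d\kappa,\qquad T\in K.
\end{equation}
In particular $r$ has no kernel, and $\gamma^2=1$.

By approximation on bounded sets, \eqref{law} extends to positive norm continuous $K$-valued functions of $(r,\kappa)$. Since $(X-\ell\alpha\kappa)^2=(r\gamma-\ell\kappa\alpha)^2+\kappa^2$, the limit \eqref{ratio} equals
$$
\frac2{\sqrt\pi}\int_\R\int_0^\infty\tau\big(e^{-(r\gamma-\ell\kappa\alpha)^2}\big)\,e^{-\kappa^2}\,r\,dr\,d\kappa ,
$$
where $r$ and $\kappa$ are now numbers. The automorphism of Lemma \ref{rot} fixes $X^2$ and $\alpha$, so it preserves $\tau$, and it sends $\gamma$ to $e^{i\phi\Gamma}\gamma$. Averaging over $\phi$, and writing $\gamma(\xi)=(\xi_1+i\xi_2\Gamma)\gamma$, we obtain
$$
\pi^{-3/2}\int_\R\int_{\R^2}\tau\big(e^{-(\gamma(\xi)-\ell\kappa\alpha)^2}\big)\,e^{-\kappa^2}d\xi\,d\kappa .
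$$
Substitute $\xi\mapsto-\kappa\xi$ and use $\int_\R\kappa^2e^{-c\kappa^2}d\kappa=\frac{\sqrt\pi}2c^{-3/2}$. This gives
$$
\frac1{2\pi}\int_{\R^2}\tau\Big(\big(1+(\gamma(\xi)+\ell\alpha)^2\big)^{-3/2}\Big)d\xi .
$$
Now $(\gamma(\xi)+\ell\alpha)^2=|\xi_1-i\xi_2\Gamma+w|^2$, and $w$ commutes with $\Gamma$. Splitting according to $\Gamma=\pm1$, we see that the integral is $v(w)$. This number depends neither on the sequence $\hbar$ nor on $\mathcal U$, so the ordinary limit exists.

Clearly $\|w\|\le m$. Finally, $w^*w=\ell^2\alpha^2$ and $ww^*=\ell^2\gamma\alpha^2\gamma$, while $[F,\alpha^2]=r|X|^{-1}[\gamma,\alpha^2]$. This proves the last claim.
\end{proof}

\subsection{Optimal bounds}

Let $V(m)$ be the supremum of $v(w)$ over all $w$ with $\|w\|\le m$, in all tracial von Neumann algebras. It is finite, since the integrand in \eqref{v} is at most $(1+(|z|-m)_+^2)^{-3/2}$. For $s>0$ write
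$$
w_z=z+w,\qquad G=(s+w_z^*w_z)^{-1},\qquad G'=(s+w_zw_z^*)^{-1}.
$$

\begin{pro}\label{bounds}
We have
\begin{equation}\label{excess}
v(w)=1+\frac1{2\pi^2}\int_1^\infty\!\!\int_\C\big\|G\,[w,w^*]\,G'\big\|_2^2\;d^2z\,\frac{ds}{\sqrt{s-1}} .
\end{equation}
So $v(w)\ge1$, with equality exactly for normal $w$. Moreover
\begin{equation}\label{upper}
V(m)=(1+o(1))\,\frac{m^2}{4e\log m},\qquad m\to\infty .
\end{equation}
\end{pro}

\begin{proof}
Both bounds rest on an identity known from the theory of Brown measure \cite{Br,HS}. From $w_zGw_z^*=1-sG'$ we get $\partial_{\bar z}\,\tau(Gw_z^*)=s\,\tau(GG')$. Since $\tau(Gw_z^*)=z^{-1}+O(|z|^{-2})$, Stokes' theorem gives
\begin{equation}\label{brown}
\int_\C\tau(GG')\,d^2z=\pi/s .
\end{equation}

\emph{The lower bound.} As $\tau(G^2)=\tau(G'^2)$ and $G-G'=G[w,w^*]G'$, we have
$$
\int_\C\tau(G^2)\,d^2z=\frac\pi s+\frac12\int_\C\big\|G[w,w^*]G'\big\|_2^2\,d^2z .
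$$
Now \eqref{excess} follows from $(1+x)^{-3/2}=\frac2\pi\int_1^\infty(s+x)^{-2}(s-1)^{-1/2}ds$.

\emph{The upper bound.} Let $\|w\|\le m$ with $m$ large. We may assume that $w$ is not a scalar. Put $s=e^{2x}$ and $\nu(z,x)=s\,\tau(G)$. This function is smooth, with values in $(0,1)$, and
$$
\partial_x\nu=2s\,\|Gw_z^*\|_2^2>0,\qquad
\partial_z\nu=-s\,\tau(G^2w_z^*)=-s\,\tau\big(G'^{1/2}G^{1/2}\cdot Gw_z^*\big).
$$
By the Cauchy--Schwarz inequality, $|\nabla_z\nu|^2=4|\partial_z\nu|^2\le2s\,\tau(GG')\,\partial_x\nu$. With \eqref{brown} this gives, for every $x$,
\begin{equation}\label{energy}
\int_\C\frac{|\nabla_z\nu|^2}{\partial_x\nu}\,d^2z\le2\pi .
\end{equation}

Fix $\varepsilon>0$ and put
$$
R=(1+\varepsilon)m,\qquad L=\log(m/\log m),\qquad t_0=(\varepsilon\log m)^{-2}.
$$
For $0<t<1$ define $u_t:\C\to[0,L]$ as follows. It is $0$ on $E_t=\{z:\nu(z,0)\ge t\}$, it is $L$ where $\nu(z,L)\le t$, and elsewhere it solves $\nu(z,u_t(z))=t$. This function is locally Lipschitz. Its gradient is $-\nabla_z\nu/\partial_x\nu$ where $0<u_t<L$, and vanishes almost everywhere else. The substitution $t=\nu(z,x)$ and \eqref{energy} yield
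\begin{equation}\label{dirichlet}
\int_0^1\!\int_\C|\nabla u_t|^2\,d^2z\,dt=\int_0^L\!\int_\C\frac{|\nabla_z\nu|^2}{\partial_x\nu}\,d^2z\,dx\le2\pi L .
\end{equation}

For $|z|\ge R$ we have $\nu(z,L)\le e^{2L}/(\varepsilon m)^2=t_0$. So for $t\ge t_0$ the function $u_t$ equals $L$ outside the disc of radius $R$. Among condensers with given inner and outer areas, the concentric annulus has the least capacity \cite{PS}. Together with $\log y\le y/e$, this gives
$$
\int_\C|\nabla u_t|^2\,d^2z\ge\frac{4\pi L^2}{\log(\pi R^2/|E_t|)}\ge\frac{4eL^2}{R^2}\,|E_t| ,
$$
where $|E_t|$ is the area. By \eqref{dirichlet},
$$
\int_{|z|\le R}\nu(z,0)\,d^2z\le\pi R^2t_0+\int_{t_0}^1|E_t|\,dt\le\pi R^2\Big(t_0+\frac1{2eL}\Big).
$$
The integrand of \eqref{v} is at most $\nu(z,0)$ inside the disc, and at most $(|z|-m)^{-3}$ outside it. Hence
$$
v(w)\le\frac{R^2}{4eL}+\frac{R^2t_0}2+\frac1{\varepsilon m}+\frac1{2\varepsilon^2m}.
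$$
Letting $m\to\infty$ and then $\varepsilon\to0$ proves the inequality $\le$ in \eqref{upper}.

\emph{Sharpness.} Let $w$ be $m$ times the nilpotent Jordan block of size $k=\lceil2\log(m\log m)\rceil$, with the normalized trace. Testing on the vector $((-z/m)^j)_{0\le j<k}$ shows that $w_z$ has a singular value at most $m|z/m|^k$. For $|z|\le m/\sqrt e$ this is at most $1/\log m$. Therefore
$$
v(w)\ge\frac1{2\pi}\cdot\frac{\pi m^2}e\cdot\frac{1-o(1)}k=(1-o(1))\frac{m^2}{4e\log m}.\qedhere
$$
\end{proof}

Propositions \ref{lift}, \ref{weyl} and \ref{bounds} together give the main result.

\begin{thm}\label{main}
Let $\omega$ be a connection of size $m$ on a regular bundle of dimension $3$ with oriented base and fibres. Then $(\CA,\CH,\CD_\omega)$ is a spectral triple of dimension $3$ which obeys Weyl's law, and
$$
1\ \le\ \frac{\Vol(\CD_\omega)}{\Vol(D)}=v(\ell\gamma\alpha)\ \le\ V(m).
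$$
Equality holds on the left if and only if $\omega$ is abelian. The function $V$ does not depend on the bundle, and $V(m)\sim m^2/(4e\log m)$ as $m\to\infty$.
\end{thm}

\subsection{The length of the fibres}\label{slength}

In \cite[Remarks 4, 5]{DS} it is left open whether the base has dimension exactly $2$, and it is proposed to measure the fibres by comparing noncommutative integrals. We compare the total volumes when the fibres are oriented by a cycle of the simplest kind.

\begin{pro}\label{fubini}
Suppose that the cycle \eqref{c1} for $\Gamma$ can be chosen in $\CA^{(-1)}\otimes\CA^{(1)}+\CB\otimes\CB$. Then $D_0$ obeys Weyl's law in dimension $2$, and $\Vol(D)=2\pi\ell\Vol(D_0)$. Hence
$$
\Vol(\CD_\omega)\ge2\pi\ell\,\Vol(D_0),
$$
with equality if and only if $\omega$ is abelian.
\end{pro}

\begin{proof}
Put $E=e^{-\hbar^2D_h^2}$, $\Theta_k=\Tr E|_{\CH_k}$ and $c_0=\Vol(D)/(8\pi^2\ell)$. For $f\in C_c(\R)$ and $c>0$, the operator $f(\hbar\delta/\ell)E^c$ is a compactly supported function of $\hbar\delta/\ell$ times $e^{-c\hbar^2\CD^2}$. So Lemma \ref{limit} and \eqref{law} give its limiting trace. Approximating the indicator of an interval from above and below, we get
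\begin{equation}\label{avg}
\lim_{\hbar\to0}\hbar^3\sum_{0\le k\le\varepsilon/\hbar}\Tr E^c|_{\CH_k}=c_0\,\varepsilon/c .
\end{equation}

Let $\Pi_j$ be the projection onto $\CH_j$, and $Q=\Pi_1+\dots+\Pi_k$. For $y\in\CA^{(1)}$ we have $[Q,y]=y(\Pi_0-\Pi_k)$, while $Q$ commutes with $\CB$. The part of \eqref{c1} which commutes with $\Gamma$ says that $\sum x_i\delta(y_i)=\ell$. Therefore
$$
0=\sum\Tr\big(x_i[QE,y_i]\big)=\ell\,(\Theta_0-\Theta_k)+\sum\Tr\big(x_iQ[E,y_i]\big).
$$
Since $[D_h,y_i]$ is bounded, $\|[E^{1/2},y_i]\|=O(\hbar)$. The Leibniz rule then gives $|\Theta_0-\Theta_k|\le C\hbar\sum_{j=0}^k\Tr E^{1/2}|_{\CH_j}$, with $C$ independent of $k$ and $\hbar$. By \eqref{avg},
$$
\limsup_{\hbar\to0}\ \max_{0\le k\le\varepsilon/\hbar}\hbar^2|\Theta_0-\Theta_k|\le2Cc_0\,\varepsilon .
$$
Again by \eqref{avg}, the mean of $\hbar^2\Theta_k$ over this range of $k$ tends to $c_0$. As $\varepsilon$ is arbitrary, $\hbar^2\Theta_0\to c_0$. That is, $\Vol(D_0)=4\pi c_0=\Vol(D)/(2\pi\ell)$.
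\end{proof}

So the algebraic length $2\pi\ell$ of the fibres and the spectral length $\Vol(\CD_\omega)/\Vol(D_0)$ agree only for abelian connections.

\subsection{Higher dimensions}\label{shigh}

Lemma \ref{rot} is special to a two-dimensional base. In other dimensions we can replace it by a sufficient supply of translations.

\begin{thm}\label{high}
Consider a regular bundle of any dimension with oriented fibres. Let $\eta_1,\dots,\eta_l$ be translation forms anticommuting with $\Gamma$, and let $\alpha$ lie in the $\|\cdot\|_2$-closure of $\sum\CA\eta_j$. Then $\Vol(\CD_\omega)$ exists and is at least $\Vol(D)$. Equality holds if and only if $\omega$ is abelian.
\end{thm}

\begin{proof}
By Lemma \ref{transl}, the anticommutators $\{\eta_i,\eta_j\}$ generate a central von Neumann subalgebra $\mathcal Z$ of $N$. Apply the Gram--Schmidt process over $\mathcal Z$. After splitting $N$ by finitely many projections of $\mathcal Z$, and normalizing $\tau$ on each summand, we may assume that the rank $n$ of the system $(\eta_j)$ is constant. We get anticommuting selfadjoint unitaries $\gamma_1,\dots,\gamma_n$ in the weak closure $\CC''\subset N$. They have the same span as the $\eta_j$ over the operators affiliated with $\mathcal Z$. Then
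$$
\alpha=\sum\gamma_j\alpha_j,\qquad\alpha_j=\tfrac12\{\gamma_j,\alpha\},
$$
and the $\alpha_j$ commute with $X$, $\Gamma$ and all $\gamma_i$. Indeed, this holds for elements of $\sum\CA\eta_j$ and survives $\|\cdot\|_2$-limits.

Let $\eta$ be a real combination of $\Gamma$ and the $\eta_j$. Lemma \ref{transl} gives $\tau(Te^{-\{X,\eta\}})=\tau(Te^{\eta^2})$ for $T\in\CC''$. Replacing $\eta$ by $s\eta$ and continuing analytically in $s$, we get
$$
\tau\big(Te^{i\{X,\eta\}}\big)=\tau\big(Te^{-\eta^2}\big).
$$
Cutting $T$ by projections of $\mathcal Z$ and taking limits in measure, we extend this to selfadjoint coefficients affiliated with $\mathcal Z$. So under $\tau$ the central operators $\kappa$ and $\xi_j=\frac12\{X,\gamma_j\}$ are independent of each other and of $\CC''$, each with density $\pi^{-1/2}e^{-x^2}$. With $\gamma(\xi)=\sum\xi_j\gamma_j$ we have $(X-\ell\alpha\kappa)^2=X^2-|\xi|^2+(\gamma(\xi)-\ell\kappa\alpha)^2$. Hence the limit \eqref{ratio} equals
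$$
\pi^{-(n+1)/2}\int_\R\int_{\R^n}\tau\big(e^{-(\gamma(\xi)-\ell\kappa\alpha)^2}\big)\,e^{-\kappa^2}d\xi\,d\kappa .
$$
This depends only on $(M,\tau)$, so the volume exists. Since $[X,\alpha^2]=2\sum_{i,j}\xi_i\gamma_j[\alpha_i,\alpha_j]$, the connection is abelian exactly when the $\alpha_j$ commute. After rescaling $\alpha$, it remains to prove
\begin{equation}\label{para}
\int_{\R^n}\tau\big(e^{-(\gamma(\xi)+\alpha)^2}\big)\,d\xi\ge\pi^{n/2},
\end{equation}
with equality exactly when the $\alpha_j$ commute.

We may assume that $n$ is even, by adding $\gamma_{n+1}=\Gamma$ and $\alpha_{n+1}=0$ if necessary. With $\Omega=\gamma_1\cdots\gamma_n$, the functional $\tau(\Omega^*\,\cdot\,)$ is a supertrace for the grading given by $\Omega$, and $S=\gamma(\xi)+u\alpha$ is odd. Let $\mathbf d$ be the exterior derivative in $(\xi,u)\in\R^n\times[0,1]$. Quillen's form $\tau(\Omega^*e^{-(\mathbf d+S)^2})$ is closed \cite{Qu}, since its differential is the supertrace of $[\mathbf d+S,e^{-(\mathbf d+S)^2}]=0$. By Duhamel's formula, its coefficient at $\mathbf d\xi_1\cdots\mathbf d\xi_n$ is, up to a fixed sign,
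$$
c(\xi,u)=\sum_{\varpi}\sgn(\varpi)\int_{\Delta}\tau\big(\Omega^*\rho^{s_0}\gamma_{\varpi(1)}\rho^{s_1}\cdots\gamma_{\varpi(n)}\rho^{s_n}\big)\,ds,\qquad\rho=e^{-S^2}.
$$
Here $\varpi$ runs over the permutations, and $\Delta=\{s_j\ge0,\ \sum s_j=1\}$ has volume $1/n!$. All coefficients of the form have Gaussian decay in $\xi$. So Stokes' theorem gives $\int c(\xi,1)\,d\xi=\int c(\xi,0)\,d\xi=\pi^{n/2}$. By H\"older's inequality each trace in $c$ has modulus at most $\tau(\rho)$. This proves \eqref{para}.

If equality holds, then by continuity each signed trace in $c(\xi,1)$ equals $\tau(\rho)$. Taking $\xi=0$ and $s_0=s_1=\frac12$, we get $\tau(\rho^{1/2}\gamma_j\rho^{1/2}\gamma_j)=\tau(\rho)$, that is, $[\gamma_j,\rho^{1/2}]=0$. Hence $0=[\gamma_j,\alpha^2]=2\sum_i\gamma_i[\alpha_j,\alpha_i]$, and the $\alpha_j$ commute. Conversely, if they commute, then \eqref{para} is the integral of a shifted Gaussian, and equality holds.
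\end{proof}

\begin{rem}
Theorem \ref{high} applies to all connections on the noncommutative tori of \cite{DSZ}, with $\eta_j=U_j^*\,dU_j$ for the generators $U_j$ of the base.

It also applies to all connections on the Connes--Landi deformation \cite{CL} of a classical bundle along a torus of isometries containing the structure group. Indeed, elements of $\Psi$ are deformations of classical pseudodifferential operators of order zero. Deformation changes neither $D$ nor the torus-invariant part of an operator, so (R) and (W) follow from the classical case. Choose homogeneous functions $g_i$, closed under conjugation, which embed the manifold. By averaging, every invariant one-form is a sum $\sum f_i\,dg_i$ with $f_i$ and $g_i$ of opposite weights. Such $f_i$ and $g_i$ still commute after deformation. So all selfadjoint invariant one-forms, $\Gamma$ among them, are translation forms. The horizontal parts of the real and imaginary parts of $\bar g_i\,dg_i$ span the horizontal cotangent space almost everywhere, and serve as the $\eta_j$.
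\end{rem}

\section{The noncommutative torus}

Let $\T^3_\theta$ be the smooth algebra generated by unitaries with $U_jU_k=e^{2\pi i\theta_{jk}}U_kU_j$, where $\theta_{12}$ is irrational. As in \cite[Sect.~6]{DS}, take $D=\sum\sigma^j\delta_j$, $\delta=\delta_3$, $\Gamma=\sigma^3$ and $\ell=1$. The base $\T^2_\theta$ is generated by $U_1$ and $U_2$. It is shown there that the connections are the forms $\omega=\sigma^3+\sigma^1\omega_1+\sigma^2\omega_2$ with selfadjoint $\omega_1,\omega_2\in\T^2_\theta$, that all of them are strong, and that
$$
\CD_\omega=D-\big(\sigma^1J\omega_1J^{-1}+\sigma^2J\omega_2J^{-1}\big)\delta_3 .
$$

Condition (R) is clear. Modulo compact operators, $\Psi$ consists of polynomial functions on the unit sphere of momenta, with values in $M_2(\T^3_\theta)$. Riemann sums give (W), and $\tau$ is the normalized canonical trace averaged over the sphere. The fibres and the base are oriented by the cycles
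$$
U_3^*\otimes U_3,\qquad\tfrac1{2i}\big(U_2^*U_1^*\otimes U_1\otimes U_2-U_1^*U_2^*\otimes U_2\otimes U_1\big).
$$

\begin{cor}\label{torus}
On $\T^3_\theta$ we have
$$
\Vol(\CD_\omega)=2\pi\Vol(D_0)\;v(\omega_1+i\omega_2),
$$
where $v$ is computed with the canonical trace of $\T^2_\theta$. The last factor takes every value in $[1,\infty)$, and equals $1$ if and only if $[\omega_1,\omega_2]=0$. Its supremum over connections of size at most $m$ is $(1+o(1))\,m^2/(4e\log m)$.
\end{cor}

\begin{proof}
Put $b=\omega_1+i\omega_2$, so that $\|\alpha\|=\|b\|$. If $\phi$ is the longitude on the sphere, then $\gamma=\sigma^1\cos\phi+\sigma^2\sin\phi$ and $\gamma\alpha=\mathrm{diag}(e^{-i\phi}b,e^{i\phi}b^*)$. The functional $v$ is unchanged by phases and adjoints. So the formula and the case of equality follow from Propositions \ref{weyl}, \ref{bounds} and \ref{fubini}.

The weak closure of $\T^2_\theta$ is a factor of type $\mathrm{II}_1$. It thus contains a unital copy of every matrix algebra, and with it the Jordan blocks used in Proposition \ref{bounds}. By Kaplansky's theorem these are $*$-strong limits of elements $b\in\T^2_\theta$ with $\|b\|\le m$. The values $v(b)$ converge, by dominated convergence. This gives the supremum. The range follows from the continuity of $s\mapsto v(sb)$.
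\end{proof}

On the torus the integral formula can also be derived from \cite[Theorem~A]{LP}. The corollary shows that neither bound of Theorem \ref{main} can be improved, the upper one in the asymptotic sense.

\begin{rem}
The orientation of the base cannot be omitted from Theorem \ref{main}. Let $\CA=\T^3_\theta\otimes M_2(\C)$ act on $L^2(\CA)\otimes\C^4$. Let $g_1,\dots,g_4$ be anticommuting selfadjoint unitaries on $\C^4$, let $e_{jk}$ be the matrix units of $M_2(\C)$, and put
$$
D=g_1\delta_1+g_2\delta_2+g_3\delta_3+g_4\ad e_{11},\qquad\Gamma=g_3,\qquad\delta=\delta_3 .
$$
Let $J$ be the involution of $\CA$ tensored with the quaternionic structure on $\C^4$ which anticommutes with all $g_j$. Then $JD=DJ$ and $J^2=-1$. As above, this is a regular bundle of dimension $3$ with oriented fibres. Since $g_4=e_{21}\,de_{12}-e_{12}\,de_{21}$ is a one-form on the base, $\omega=g_3+cg_4$ is a strong connection for every real $c$. We find
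$$
\CD_\omega^2=\delta_1^2+\delta_2^2+\delta_3^2+(\ad e_{11}-c\,\delta_3)^2 .
$$
Hence $\Vol(\CD_\omega)/\Vol(D)=(1+c^2)^{-1/2}$, which takes every value in $(0,1]$.
\end{rem}

\section{Conclusions}

On a regular oriented bundle of dimension three, the operators of D\k{a}browski and Sitarz obey Weyl's law, and the constant is determined by the single operator $w$. By \eqref{excess}, the excess over the classical volume is a weighted square norm of $[w,w^*]$. So the quadratic part of the curvature of a noncommutative $U(1)$ connection is visible already in the leading spectral asymptotics, and the largest possible effect is given by \eqref{upper}.

Some questions remain. We do not know whether the orientation of the fibres can be omitted from Theorem \ref{main}. In higher dimensions we have not proved the lower bound from orientability alone, nor found the optimal upper bound.

\end{document}
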